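\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\mc}{\mathcal}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\SSH}{\mathsf{SSH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title{The strength of the failure of Shelah's Strong Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gitik proved that the failure of the Singular Cardinals Hypothesis ($\SCH$) is equiconsistent with a measurable cardinal $\gamma$ of Mitchell order $\gamma^{++}$. His lower bound does not apply to singular cardinals below the continuum, where Shelah's Strong Hypothesis ($\SSH$) can fail even if $\SCH$ holds. We prove that $\SSH$ holds whenever there is no inner model with such a measurable cardinal. This determines the exact consistency strength of the failure of $\SSH$, and it answers a recent question about the cofinality of $[\aleph_\omega]^{\aleph_0}$ when the continuum is large.
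\end{abstract}

\maketitle

\section{Introduction}

The Singular Cardinals Hypothesis ($\SCH$) asserts that $\kappa^{\cf(\kappa)} = \kappa^+$ for every singular cardinal $\kappa$ such that $2^{\cf(\kappa)} < \kappa$. It says nothing about singular cardinals below the continuum, and any given failure of it can be erased by adding Cohen reals. Shelah \cite{skeptics, shelah} proposed replacing the power $\kappa^{\cf(\kappa)}$ by an invariant that the continuum does not obscure.

\begin{definition}
Let $\kappa$ be a singular cardinal. The \emph{pseudopower} $\pp(\kappa)$ is the supremum of the cardinals $\cf(\prod a/\mc D)$, where $a \subseteq \kappa$ is a set of $\cf(\kappa)$ regular cardinals and $\mc D$ is an ultrafilter on $a$ containing no bounded subset of $\kappa$. \emph{Shelah's Strong Hypothesis} ($\SSH$) states that $\pp(\kappa) = \kappa^+$ for all singular $\kappa$.
\end{definition}

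$\SSH$ implies $\SCH$. The strength of the failure of the weaker hypothesis was determined by Gitik, building on work of Mitchell, Shelah and Woodin.

\begin{fact}[Gitik \cite{gitik_upper, gitik_lower}] \label{gitik_fact}
If $\SCH$ fails, then there is an inner model with a measurable cardinal $\gamma$ such that $o(\gamma) = \gamma^{++}$. Conversely, a model of $\GCH$ with such a cardinal has a set forcing extension in which $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega} = \aleph_{\omega+2}$.
\end{fact}

The first failure of $\SSH$ occurs at a cardinal $\kappa$ of countable cofinality. If $2^{\aleph_0} < \kappa$, then $\SCH$ fails at $\kappa$ and Fact \ref{gitik_fact} applies. If $\kappa < 2^{\aleph_0}$, the Dodd--Jensen covering lemma \cite{dodd_jensen} still gives an inner model with a measurable cardinal. However, Gitik's argument and its extension by Gitik and Mitchell \cite{gitik_mitchell} use countably closed covering sets of size less than $\kappa$, and in this case there are none. Nor can we first collapse the continuum, since that would collapse $\kappa$. The problem was recently posed in the following form.

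\begin{question}[{\cite[Question 8.6]{mad}}] \label{main_q}
Does the consistency of ``$\aleph_\omega < 2^{\aleph_0}$ and $\cf([\aleph_\omega]^{\aleph_0}) > \aleph_{\omega+1}$'' imply the consistency of a measurable cardinal $\gamma$ with $o(\gamma) = \gamma^{++}$?
\end{question}

We give a positive answer, which applies to all singular cardinals.

\begin{thma}
Suppose that there is no inner model with a measurable cardinal $\gamma$ such that $o(\gamma) = \gamma^{++}$. Then $\SSH$ holds.
\end{thma}

\begin{thmb}
The following statements are equiconsistent over $\ZFC$.
\begin{enumerate}
\item There is a measurable cardinal $\gamma$ with $o(\gamma) = \gamma^{++}$.
\item $\SSH$ fails.
\item $\SCH$ holds and $\SSH$ fails.
\item $\aleph_\omega < 2^{\aleph_0}$ and $\cf([\aleph_\omega]^{\aleph_0}) > \aleph_{\omega+1}$.
\end{enumerate}
\end{thmb}

By the discussion preceding Question 8.6 in \cite{mad}, this is therefore also the exact strength of the statement that the reals can be partitioned into $\aleph_\omega$, but not into $\aleph_{\omega+1}$, nonempty Borel sets.

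The outline of the proof of Theorem A is that of Gitik's lower bound \cite{gitik_lower} (see also \cite{gitik_mitchell, mitchell_covering}). The exact upper bounds of initial segments of a scale of length $\kappa^{++}$ are sequences of indiscernibles for the core model. After pressing down, their measures increase in the Mitchell order, and from these measures one extracts a scale of the same length on smaller cardinals. This descent must then be shown to be impossible.

Mitchell's covering lemma is available without countable closure \cite{mitchell_covering}, but a large continuum causes further difficulties. We cannot count countable sequences, and an increasing sequence of $\kappa^{++}$ functions need not have an exact upper bound; it could, for example, lie in ${}^\omega\omega$. We handle both difficulties by applying the covering lemma at each coordinate of a sequence of indiscernibles separately, with covering sets whose size varies with the coordinate. This produces the missing exact upper bound. It also shows that the descent does not lower the cofinalities that occur in exact upper bounds at points of cofinality $\kappa^+$, which gives the contradiction.

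Section \ref{scale_sec} collects the pcf theory that we need. In Section \ref{system_sec} we state the covering lemma and prove a stabilization lemma for indiscernibles below a single ordinal. Section \ref{closed_sec} relates these indiscernibles to the functions in a scale. The descent is carried out in Section \ref{descent_sec}, and Theorems A and B are proved in Section \ref{final_sec}.

\subsection{Notational conventions}
If $F$ is a function with domain $\delta^{<\omega}$ and $y \subseteq \delta$, then $F[y]$ denotes $\{F(t) \mid t \in y^{<\omega}\}$. When $C \subseteq \delta$, ``for all large $\nu \in C$'' means ``for all $\nu \in C \setminus \xi$, for some $\xi < \delta$''. We call any such $\xi$ a \emph{threshold}.

Throughout, $\kappa$ is a singular cardinal of countable cofinality and $\lambda := \kappa^{++}$. Subsets of $\kappa$ are called bounded or unbounded according to whether they are so in $\kappa$. If $a \subseteq \kappa$ is unbounded, then ``for almost all $\mu \in a$'' means ``for all $\mu \in a$ outside a bounded set''. We write $f <^* g$ if $f(\mu) < g(\mu)$ for almost all $\mu \in \dom(f) \cap \dom(g)$, and we use $\leq^*$ and $=^*$ similarly. Bounded parts of the domain of a function will be discarded without comment. A function $f$ \emph{tends to $\kappa$} if, for each $\eta < \kappa$, we have $f(\mu) > \eta$ for almost all $\mu$.

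\section{Scales} \label{scale_sec}

The following results are due to Shelah. For the first two, see \cite[Chapter II, \S 2]{shelah}, and for the others, see \cite{abraham_magidor} or \cite{burke_magidor}.

\begin{fact} \label{pcf_fact}
In (3) and (4), let $a$ be a set of regular cardinals with $|a|^+ < \min(a)$.
\begin{enumerate}
\item If $\SSH$ fails, then its least failure has countable cofinality.
\item If $\pp(\kappa) > \kappa^+$, then there are a countable set $a \subseteq \kappa$ of regular cardinals and an ultrafilter $\mc D$ on $a$, containing no bounded set, with $\cf(\prod a/\mc D) = \lambda$.
\item There are sets $B_\theta \subseteq a$, indexed by the regular cardinals, such that, for every ultrafilter $\mc D$ on $a$, $\cf(\prod a/\mc D)$ is the least $\theta$ with $B_\theta \in \mc D$.
\item If $I$ is a proper ideal on $a$ and $\cf(\prod a/\mc D) = \theta$ for every ultrafilter $\mc D$ disjoint from $I$, then $\prod a/I$ has true cofinality $\theta$.
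\end{enumerate}
\end{fact}

An \emph{exact upper bound} of a $<_I$-increasing sequence of ordinal-valued functions is an upper bound $E$ such that every $e <_I E$ is $<_I$ some member of the sequence. It is a least upper bound and is therefore unique modulo $I$.

\begin{fact}[Shelah; see {\cite[Theorem 2.15 and Lemma 2.19]{abraham_magidor}}] \label{eub_fact}
Let $I$ be a proper ideal on a set $a$, let $\theta < \chi$ be regular cardinals above $|a|$, and let $\langle u_\alpha \mid \alpha < \chi \rangle$ be a $<_I$-increasing sequence of ordinal-valued functions on $a$. Each of the following implies that the sequence has an exact upper bound $E$ with $\{\mu \in a \mid \cf(E(\mu)) < \theta\} \in I$.
\begin{enumerate}
\item Whenever $Y_\mu$, for $\mu \in a$, are sets of ordinals of size less than $\theta$ and $\mu \mapsto \sup(Y_\mu)$ is a $<_I$-upper bound of the sequence, there is $\alpha < \chi$ such that $\mu \mapsto \min(Y_\mu \setminus u_\alpha(\mu))$ is also a $<_I$-upper bound.
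\item $\theta^{++} < \chi$, and every $\beta < \chi$ of cofinality $\theta^{++}$ has a club $C \subseteq \beta$ with $\sup_{\alpha \in C} u_\alpha <_I u_\beta$.
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{$\lambda$-set} is an unbounded set $a \subseteq \kappa$ of at most $\aleph_1$ regular cardinals, all greater than $\aleph_2$, such that $(\prod a, <^*)$ has an increasing cofinal sequence of length $\lambda$. Such a sequence is a \emph{scale} on $a$.
\end{definition}

An unbounded subset of a $\lambda$-set is again a $\lambda$-set. Any two scales on the same $\lambda$-set are cofinally interleaved below every point of some club in $\lambda$.

\begin{lemma} \label{maximal_lemma}
Let $A$ be a set of at most $\aleph_1$ regular cardinals in $(\aleph_2, \kappa)$. Suppose that $\cf(\prod A/\mc D) = \lambda$ for some ultrafilter $\mc D$ containing no bounded set, as is the case if $A$ includes a $\lambda$-set. Then there is a $\lambda$-set $b \subseteq A$ such that $a \setminus b$ is bounded for every $\lambda$-set $a \subseteq A$.
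\end{lemma}

\begin{proof}
Apply Fact \ref{pcf_fact}(3) to $A$, and let $b := B_\lambda \setminus B_{\kappa^+}$. If $\mc D$ is an ultrafilter on $A$ containing no bounded set, then $\cf(\prod A/\mc D) > \kappa$, so this cofinality equals $\lambda$ if and only if $b \in \mc D$. Thus $b$ is unbounded, and it is a $\lambda$-set by Fact \ref{pcf_fact}(4). If $a \subseteq A$ is a $\lambda$-set, then no such ultrafilter contains $a \setminus b$, so $a \setminus b$ is bounded.
\end{proof}

For each $\lambda$-set $a$, fix a scale $\vec f^a = \langle f^a_\alpha \mid \alpha < \lambda \rangle$ such that $f^a_0$ tends to $\kappa$. We say that a statement holds \emph{for typical $\zeta$} if it holds for all $\zeta$ of cofinality $\kappa^+$ in some club in $\lambda$.

\begin{lemma} \label{eub_lemma}
Let $a$ be a $\lambda$-set.
\begin{enumerate}
\item If $a$ is countable, then there are stationarily many $\alpha < \lambda$ of cofinality $\omega_1$ for which $\vec f^a \restriction \alpha$ has an exact upper bound in $\prod a$.
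\item For typical $\zeta$, $\vec f^a \restriction \zeta$ has an exact upper bound $E^a_\zeta \in \prod a$, and the function $\tau^a_\zeta$ defined by $\tau^a_\zeta(\mu) := \cf(E^a_\zeta(\mu))$ tends to $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a club in $\lambda$, choose an increasing sequence $\langle \alpha_i \mid i < \omega_1 \rangle$ from it, together with a pointwise increasing sequence $\langle e_i \mid i < \omega_1 \rangle$ from $\prod a$, such that $f^a_{\alpha_i} <^* e_i <^* f^a_{\alpha_{i+1}}$. Since $a$ is countable, $\sup_i e_i$ is an exact upper bound at $\sup_i \alpha_i$.

(2) We may replace $\vec f^a$ by any other scale $\vec f$. Choose $\vec f$ recursively so that each limit $\beta$ of cofinality less than $\kappa$ has a club $C$ of order type $\cf(\beta)$ with $\sup_{\alpha \in C} f_\alpha <^* f_\beta$. If $\cf(\zeta) = \kappa^+$, then the restriction of $\vec f$ to a club in $\zeta$ of order type $\kappa^+$ satisfies Fact \ref{eub_fact}(2) for every regular $\theta \in (\omega_1, \kappa)$.
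\end{proof}

We will use two properties of the functions $\tau^a_\zeta$. First, for each unbounded $b \subseteq a$, the product $\prod_{\mu \in b} \tau^a_\zeta(\mu)$ has true cofinality $\kappa^+$ under $<^*$. Second, if $a$ and $b$ are $\lambda$-sets and $a \setminus b$ is bounded, then $\tau^a_\zeta =^* \tau^b_\zeta$ for typical $\zeta$, because both scales restrict to scales on $a \cap b$.

\section{Systems of indiscernibles} \label{system_sec}

From here until the end of Section \ref{descent_sec}, we assume that there is no inner model with a measurable cardinal $\gamma$ such that $o(\gamma) = \gamma^{++}$. Let $K$ be Mitchell's core model \cite{mitchell_core, mitchell_covering}. A \emph{measure} will always mean a set $U \in K$ that, in $K$, is a normal measure on a cardinal, denoted $\crit(U)$. For measures $D$ and $U$ on the same cardinal, $D \lhd U$ means that $D \in \mathrm{Ult}(K,U)$, and $D \unlhd U$ means that $D \lhd U$ or $D = U$.

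Our use of inner model theory is confined to the next two facts.

\begin{fact}[see \cite{mitchell_covering, mitchell_schimmerling}] \label{k_fact}
$K$ is a model of $\ZFC + \GCH$ with a definable well-ordering. The measures on a cardinal $\gamma$ are well-ordered by $\lhd$, with order type less than $(\gamma^{++})^K$. If $\nu$ is a singular cardinal, then $(\nu^+)^K = \nu^+$.
\end{fact}

\begin{fact}[Mitchell's covering lemma {\cite[Theorem 4.19]{mitchell_covering}}] \label{covering_fact}
Let $\delta$ be a cardinal of $K$, let $\theta < |\delta|$ be a regular uncountable cardinal, and let $x \subseteq \delta$ have size at most $\theta$. Then there are a function $h \in K$ with domain $\delta^{<\omega}$, an ordinal $\rho < \delta$, a set $C \subseteq \delta$, and measures $\langle U_\nu \mid \nu \in C \rangle$ such that:
\begin{enumerate}
\item every $\eta \in x$ belongs to $h[\rho \cup (C \cap (\eta+1))]$;
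\item for all $\nu \in C$, we have $U_\nu \in h[\nu]$ and $\nu < \crit(U_\nu) \leq \delta$;
\item for every $F \in K$ with domain $\delta^{<\omega}$, for all large $\nu \in C$ and all $A \in F[\nu]$,
\[
\nu \in A \iff A \cap \crit(U_\nu) \in U_\nu.
\]
\end{enumerate}
\end{fact}

This is only a part of Mitchell's theorem, in which the covering sets are not required to be countably closed. In his terms, $C$ is the set of indiscernibles below $\delta$ of a covering set that includes $x$, and $U_\nu$ is the measure to which $\nu$ belongs and whose index is generated by $h$ from ordinals below $\nu$. We have also closed $h$ under composition. By (3), all large members of $C$ are inaccessible in $K$.

We will often use the following coding remark without mention. Given finitely many functions $F_i \in K$ on $\delta^{<\omega}$ and finitely many operations definable in $K$, there is a single $F \in K$ such that, for every infinite $\nu \leq \delta$, $F[\nu]$ contains the results of applying these operations to ordinals below $\nu$ and members of the sets $F_i[\nu]$.

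\begin{definition} \label{system_def}
Let $\delta$ be an uncountable cardinal of $K$. A \emph{system on $\delta$} is a function $W$, from a subset of $\delta$ into the set of measures on $\delta$, such that:
\begin{enumerate}
\item for some $h \in K$, we have $W(\nu) \in h[\nu]$ for all $\nu \in \dom(W)$;
\item for every $F \in K$ with domain $\delta^{<\omega}$, for all large $\nu \in \dom(W)$ and all $A \in F[\nu]$, we have $\nu \in A$ if and only if $A \cap \delta \in W(\nu)$.
\end{enumerate}
The system $W$ \emph{covers} $x \subseteq \delta$ if $\dom(W) \subseteq x$ and there is $h \in K$ such that all large $\nu \in x$ with $h[\nu] \cap \delta \subseteq \nu$ belong to $\dom(W)$.
\end{definition}

\begin{lemma} \label{system_lemma}
Let $\delta$ be an uncountable cardinal of $K$, and let $x \subseteq \delta$.
\begin{enumerate}
\item If $|x| \leq \theta < |\delta|$ for some regular uncountable $\theta$, then some system covers $x$.
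\item If $W$ covers $x$ and $W'$ is any system on $\delta$, then, for all large $\nu \in x \cap \dom(W')$, we have $\nu \in \dom(W)$ and $W(\nu) = W'(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Fact \ref{covering_fact}, and let $W(\nu) := U_\nu$ for those $\nu \in C \cap x$ with $\crit(U_\nu) = \delta$. Enlarge $h$ so that $\crit(U_\nu) \in h[\nu]$ for all infinite $\nu \in C$. Suppose that $\nu \in x \setminus \rho$ is infinite and $h[\nu] \cap \delta \subseteq \nu$. Then $\nu \notin h[\nu]$, so $\nu \in C$. Moreover, $\crit(U_\nu)$ cannot lie in $(\nu, \delta)$, so $\nu \in \dom(W)$.

(2) Let $h$ witness that $W$ covers $x$. For $\eta < \delta$, the set $\eta + 1$ belongs to no measure on $\delta$. Hence $h[\nu] \cap \delta \subseteq \nu$ for all large $\nu \in \dom(W')$, which gives the first assertion. For the second, choose $F \in K$ such that $F[\nu]$ contains a member of $W(\nu) \setminus W'(\nu)$ whenever $\nu$ is infinite and these measures are defined and distinct. By Definition \ref{system_def}(2), this cannot happen for large $\nu$.
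\end{proof}

Given a system $W$ on $\delta$, an ordinal $\xi < \delta$ and a measure $D$ on $\delta$, let $s_W(\xi, D)$ be the least $\nu \in \dom(W) \setminus \xi$ such that $D \unlhd W(\nu)$, or $\delta$ if there is no such $\nu$. This is a version of Mitchell's least indiscernible function, and the next lemma is the form of its uniqueness that we need. In the proof, a long increasing chain takes the place of cardinal arithmetic, in the spirit of the treatment of covering matrices in \cite{lhs}.

\begin{lemma} \label{stable_lemma}
Let $\delta$ be a cardinal of $K$, and let $\theta$ be an infinite cardinal with $\theta^+ < |\delta|$. Let $P$ be a set of at most $\theta$ pairs $(\xi, D)$, where $\xi < \delta$ and $D$ is a measure on $\delta$. Then there is a system $W$ on $\delta$ such that, for every system $W'$ on $\delta$, there is $\eta < \delta$ with
\[
s_W(\xi, D) \leq s_{W'}(\xi, D) \quad \text{whenever } (\xi, D) \in P \text{ and } \xi \geq \eta.
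\]
\end{lemma}

\begin{proof}
Suppose that there is no such system. We build an increasing, continuous sequence $\langle x_j \mid j < \theta^+ \rangle$ of subsets of $\delta$ of size at most $\theta$, starting with $x_0 := \emptyset$. Given $x_j$, let $W_j$ cover $x_j$, let $W'_j$ witness that $W_j$ is not as required, and set
\[
x_{j+1} := x_j \cup \bigl(\{s_{W'_j}(p) \mid p \in P\} \cap \delta\bigr).
\]
Let $W^*$ cover $x := \bigcup_{j < \theta^+} x_j$. Since $|P| \leq \theta$, there is $j < \theta^+$ such that $s_{W^*}(p) \in x_j \cup \{\delta\}$ for all $p \in P$. By Lemma \ref{system_lemma}(2), there is $\eta < \delta$ such that, from $\eta$ on, $W_j$ extends $W^* \restriction x_j$ and $W^*$ extends $W'_j \restriction x$. For all $p = (\xi, D) \in P$ with $\xi \geq \eta$, we then have
\[
s_{W_j}(p) \leq s_{W^*}(p) \leq s_{W'_j}(p),
\]
contrary to the choice of $W'_j$.
\end{proof}

\section{Closed functions} \label{closed_sec}

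In this section and the next, $a$ is a countable $\lambda$-set, and we write $f_\alpha$ for $f^a_\alpha$. A \emph{partial function} will mean an element of $\prod b$ for some unbounded $b \subseteq a$.

Let $\mc F$ be the set of all $F \in K$ with domain $\kappa^{<\omega}$ whose values are subsets of $\kappa$ or measures on cardinals less than or equal to $\kappa$. Ordinals up to $\kappa$ count as subsets of $\kappa$. By Fact \ref{k_fact}, $\mc F$ has an enumeration in $K$ of length $\kappa^+$, and each proper initial segment of this enumeration can be coded by one member of $\mc F$. Thus, given at most $\kappa$ members $F_i$ of $\mc F$, there is $F \in \mc F$ such that, for each $i$, we have $F_i[\nu] \subseteq F[\nu]$ for all large $\nu < \kappa$. We say that $F$ \emph{absorbs} the functions $F_i$.

\begin{definition}
A partial function $e$ is \emph{closed} if, for every $F \in \mc F$, we have $F[e(\mu)] \cap \mu \subseteq e(\mu)$ for almost all $\mu \in \dom(e)$.
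\end{definition}

Taking $F$ to be constant shows that every closed function tends to $\kappa$.

\begin{lemma} \label{measure_lemma}
If $e$ is closed, then there is a sequence of measures $\langle U^e_\mu \mid \mu \in \dom(e) \rangle$, unique up to a bounded set, such that:
\begin{enumerate}
\item for some $F \in \mc F$, we have $U^e_\mu \in F[e(\mu)]$ for almost all $\mu$;
\item for every $F \in \mc F$, for almost all $\mu$ and all $A \subseteq \kappa$ in $F[e(\mu)]$,
\[
e(\mu) \in A \iff A \cap \crit(U^e_\mu) \in U^e_\mu.
\]
\end{enumerate}
Moreover, for almost all $\mu$, $e(\mu)$ is inaccessible in $K$ and less than $\crit(U^e_\mu)$.
\end{lemma}

\begin{proof}
Apply Fact \ref{covering_fact} to $\kappa$ and the range of $e$. By discarding irrelevant values, we may assume that $h \in \mc F$. For almost all $\mu$, we have $\rho \leq e(\mu) \notin h[e(\mu)]$, so $e(\mu) \in C$ and we can let $U^e_\mu := U_{e(\mu)}$. This gives everything but uniqueness.

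For any two distinct measures $U$ and $U'$ on cardinals at most $\kappa$, we can choose in $K$ a set $A \subseteq \kappa$ such that exactly one of $A \cap \crit(U) \in U$ and $A \cap \crit(U') \in U'$ holds. Given two sequences satisfying (1), there is $F \in \mc F$ such that the set chosen in this way lies in $F[e(\mu)]$ for almost all $\mu$ at which the sequences differ. If both sequences satisfy (2), it follows that they differ only on a bounded set.
\end{proof}

Let $G$ be the set of $\alpha < \lambda$ of cofinality $\omega_1$ for which $\vec f^a \restriction \alpha$ has a closed exact upper bound $c_\alpha \in \prod a$. For $\alpha \in G$, we write $U^\alpha_\mu$ for $U^{c_\alpha}_\mu$.

\begin{lemma} \label{g_lemma}
$G$ is stationary, and the set of members of $a$ that are successors of singular cardinals is bounded.
\end{lemma}

\begin{proof}
For $F \in \mc F$ and $\beta < \lambda$, the function $\mu \mapsto \sup(F[f_\beta(\mu)] \cap \mu)$ lies in $\prod a$. Since $|\mc F| < \lambda$, there is a club of $\alpha$ such that, for all $F \in \mc F$ and $\beta < \alpha$, this function is $<^* f_{\beta'}$ for some $\beta' < \alpha$.

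Let $c \in \prod a$ be an exact upper bound at such an $\alpha$, and let $F \in \mc F$. If $t_\mu \in c(\mu)^{<\omega}$ for unboundedly many $\mu$, then there is $\beta < \alpha$ such that $t_\mu \in f_\beta(\mu)^{<\omega}$ for almost all of them. Hence $F(t_\mu) \notin [c(\mu), \mu)$ for almost all of them. Thus $c$ is closed, and $G$ is stationary by Lemma \ref{eub_lemma}(1).

If unboundedly many $\mu \in a$ were successor cardinals in $K$, then some $c_\alpha$ would exceed their predecessors in $K$ almost everywhere. This is impossible, since almost all values of $c_\alpha$ are cardinals of $K$. The second assertion now follows from Fact \ref{k_fact}.
\end{proof}

For the rest of the section, fix $\alpha \in G$, and write $c := c_\alpha$, $U_\mu := U^\alpha_\mu$ and $\gamma_\mu := \crit(U_\mu)$. For measures $D \lhd U$, let $r_{D,U}$ be the least function in $K$ that represents $D$ in $\mathrm{Ult}(K,U)$. For $D \lhd U_\mu$, define
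\[
\pi_\mu(D) := r_{D, U_\mu}(c(\mu)).
\]
The maps $\pi_\mu$ translate measures on $\gamma_\mu$ into measures on $c(\mu)$.

\begin{lemma} \label{reflection_lemma}
The following statements hold.
\begin{enumerate}
\item Let $F \in \mc F$. For almost all $\mu$, for all measures $D, D' \lhd U_\mu$ in $F[c(\mu)]$ and all $A \subseteq \kappa$ in $F[c(\mu)]$:
\begin{itemize}
\item $\pi_\mu(D)$ is a measure on $c(\mu)$;
\item $D \unlhd D'$ if and only if $\pi_\mu(D) \unlhd \pi_\mu(D')$;
\item $A \cap \gamma_\mu \in D$ if and only if $A \cap c(\mu) \in \pi_\mu(D)$.
\end{itemize}
\item For each $\mu \in a$, let $h_\mu \in K$ be a function on $c(\mu)^{<\omega}$ whose values are ordinals below $c(\mu)$ or measures on $c(\mu)$. Then there are $F \in \mc F$ and $\beta < \alpha$ such that, for almost all $\mu$ and all $\nu \in [f_\beta(\mu), c(\mu))$:
\begin{itemize}
\item every ordinal in $h_\mu[\nu]$ belongs to $F[\nu]$;
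\item every measure in $h_\mu[\nu]$ equals $\pi_\mu(D)$ for some $D \lhd U_\mu$ in $F[\nu]$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
The models $K$ and $\mathrm{Ult}(K, U_\mu)$ have the same $V_{\gamma_\mu + 1}$. They therefore agree about which members of the ultrapower are measures on $\gamma_\mu$, and about the relation $\lhd$ among these measures.

(1) Write $r_D$ for $r_{D, U_\mu}$, and consider the sets of $\nu < \gamma_\mu$ defined by the conditions
\[
r_D(\nu) \text{ is a measure on } \nu, \qquad r_D(\nu) \unlhd r_{D'}(\nu), \qquad A \cap \nu \in r_D(\nu).
\]
By \L o\'s's theorem, the first set is in $U_\mu$, the second is in $U_\mu$ exactly when $D \unlhd D'$, and the third is in $U_\mu$ exactly when $A \cap \gamma_\mu \in D$. There is a single $F' \in \mc F$ such that, for almost all $\mu$, all sets of these forms belong to $F'[c(\mu)]$. Now apply Lemma \ref{measure_lemma}(2) to $c$ and $F'$.

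(2) In $K$, for each inaccessible $\nu < \kappa$, enumerate in order type $\nu^+$ the functions on $\nu^{<\omega}$ whose values are ordinals below $\nu$ or measures on $\nu$. For almost all $\mu$, the function $h_\mu$ has an index $\eta_\mu < (c(\mu)^+)^K$ in this enumeration. Apply Fact \ref{covering_fact} to $\kappa$ and the set of these indices. All large members of the resulting set $C$ are cardinals of $K$, so $\eta_\mu \in h[c(\mu) + 1]$ for almost all $\mu$. Together with Lemma \ref{measure_lemma}(1), this gives a function $H \in K$, a function $F_0 \in \mc F$ and sequences $t_\mu \in c(\mu)^{<\omega}$ such that
\[
h_\mu = H(t_\mu, c(\mu)) \quad \text{and} \quad U_\mu = F_0(t_\mu)
\]
for almost all $\mu$. Choose $\beta < \alpha$ with $t_\mu \in f_\beta(\mu)^{<\omega}$ for almost all $\mu$.

For $t, u \in \kappa^{<\omega}$, let $F(t,u)$ be the element of $\mathrm{Ult}(K, F_0(t))$ represented by $\nu \mapsto H(t, \nu)(u)$, provided that this makes sense and is either an ordinal below $\kappa$ or a measure on $\crit(F_0(t))$. Otherwise, let $F(t,u) := 0$. After coding pairs of sequences by single sequences, we have $F \in \mc F$.

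By Lemma \ref{measure_lemma}(2), the following hold for almost all $\mu$ and all $u \in c(\mu)^{<\omega}$. If $h_\mu(u) = \eta < c(\mu)$, then $\{\nu < \gamma_\mu \mid H(t_\mu, \nu)(u) = \eta\}$ contains $c(\mu)$ and thus belongs to $U_\mu$, so $F(t_\mu, u) = \eta$. If $h_\mu(u)$ is a measure on $c(\mu)$, then in the same way $D := F(t_\mu, u)$ is a measure with $D \lhd U_\mu$. In this case $\{\nu < \gamma_\mu \mid H(t_\mu, \nu)(u) = r_{D, U_\mu}(\nu)\}$ belongs to $U_\mu$ and thus contains $c(\mu)$, so $h_\mu(u) = \pi_\mu(D)$.
\end{proof}

We can now compare closed functions below $c$ with systems that are chosen independently at the different coordinates.

\begin{lemma} \label{transfer_lemma}
For almost all $\mu \in a$, let $W_\mu$ be a system on $c(\mu)$.
\begin{enumerate}
\item There is $\beta < \alpha$ with the following property. If $e$ is a partial function such that $f_\beta <^* e$ and $e(\mu) \in \dom(W_\mu)$ for almost all $\mu \in \dom(e)$, then $e$ is closed and, for almost all $\mu \in \dom(e)$,
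\[
U^e_\mu \lhd U_\mu \quad \text{and} \quad \pi_\mu(U^e_\mu) = W_\mu(e(\mu)).
\]
\item Suppose that each $W_\mu$ covers a set $x_\mu$. Then there is $\beta < \alpha$ with the following property. If $e$ is closed, $f_\beta <^* e$, and $e(\mu) \in x_\mu$ for almost all $\mu \in \dom(e)$, then $e(\mu) \in \dom(W_\mu)$ for almost all $\mu \in \dom(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_\mu$ witness Definition \ref{system_def}(1) for $W_\mu$ and, in the case of (2), let it also witness that $W_\mu$ covers $x_\mu$. We may assume that its values are ordinals below $c(\mu)$ or measures on $c(\mu)$. Let $F_1$ and $\beta$ be given by Lemma \ref{reflection_lemma}(2).

For (2), increase $\beta$ so that, for almost all $\mu$, $f_\beta(\mu)$ is a threshold in the definition of ``$W_\mu$ covers $x_\mu$''. This is possible because $c$ is an exact upper bound. For $e$ as in (2) and almost all $\mu$, we have
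\[
h_\mu[e(\mu)] \cap c(\mu) \subseteq F_1[e(\mu)] \cap \mu \subseteq e(\mu),
\]
so $e(\mu) \in \dom(W_\mu)$.

For (1), say that $\beta' < \alpha$ \emph{works for} $F \in \mc F$ if, for almost all $\mu$, $f_{\beta'}(\mu)$ is a threshold in Definition \ref{system_def}(2) for $W_\mu$ and $F \restriction c(\mu)^{<\omega}$. For each $F$, some $\beta' < \alpha$ works, and then so does every larger one. It also works for every function absorbed by $F$, since $f_{\beta'}$ tends to $\kappa$. As $\cf(\alpha) = \omega_1$ and any $\aleph_1$ members of $\mc F$ are absorbed by a single one, we can increase $\beta$ so that it works for all $F \in \mc F$.

Let $e$ be as in (1). For almost all $\mu \in \dom(e)$, there is $D_\mu \lhd U_\mu$ in $F_1[e(\mu)]$ with $\pi_\mu(D_\mu) = W_\mu(e(\mu))$. Given $F \in \mc F$, the choice of $\beta$ and Lemma \ref{reflection_lemma}(1) show that, for almost all $\mu$ and all $A \subseteq \kappa$ in $F[e(\mu)]$,
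\[
e(\mu) \in A \iff A \cap c(\mu) \in W_\mu(e(\mu)) \iff A \cap \gamma_\mu \in D_\mu.
\]
Since $c$ is closed, for almost all $\mu$ every $\eta \in F[e(\mu)] \cap \mu$ is less than $c(\mu)$. Applying the first equivalence to the sets $\eta + 1$, we see that every such $\eta$ is less than $e(\mu)$, again for almost all $\mu$. Thus $e$ is closed, and the uniqueness in Lemma \ref{measure_lemma} gives $U^e_\mu = D_\mu$ for almost all $\mu$.
\end{proof}

\begin{corollary} \label{minimal_cor}
There is $\beta < \alpha$ such that, for every closed $e$ with $f_\beta <^* e <^* c$, we have $U^e_\mu \lhd U_\mu$ for almost all $\mu \in \dom(e)$.
\end{corollary}

\begin{proof}
Otherwise, let $\langle \beta_i \mid i < \omega_1 \rangle$ be increasing and cofinal in $\alpha$, and let $e_i$ be a counterexample for $\beta_i$. For almost all $\mu$, there is a system $W_\mu$ on $c(\mu)$ that covers $\{e_i(\mu) \mid i < \omega_1, \ \mu \in \dom(e_i)\} \cap c(\mu)$. For large $i$, parts (2) and (1) of Lemma \ref{transfer_lemma} show that $e_i$ is not a counterexample after all.
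\end{proof}

\section{A descent theorem} \label{descent_sec}

This section is devoted to the following theorem, which is the heart of the argument.

\begin{theorem} \label{descent_thm}
Let $a$ be a countable $\lambda$-set. There is a function $\sigma$, defined on a final segment of $a$ and tending to $\kappa$, such that:
\begin{enumerate}
\item $\sigma(\mu) < \mu$ for all $\mu \in \dom(\sigma)$;
\item the range $a'$ of $\sigma$ is a $\lambda$-set;
\item for typical $\zeta$, we have $\tau^a_\zeta(\mu) \leq \tau^{a'}_\zeta(\sigma(\mu))$ for almost all $\mu \in a$.
\end{enumerate}
\end{theorem}

For each $\alpha \in G$, there are $F \in \mc F$ and $\beta < \alpha$ such that $U^\alpha_\mu \in F[f_\beta(\mu)]$ for almost all $\mu$. Since $|\mc F| < \lambda$, Fodor's lemma gives a stationary $S \subseteq G$, a function $F^* \in \mc F$ and an ordinal $\beta^* < \min(S)$ such that, for every $\alpha \in S$:
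\begin{itemize}
\item $U^\alpha_\mu \in F^*[f_{\beta^*}(\mu)]$ for almost all $\mu$;
\item $\beta^*$ witnesses Corollary \ref{minimal_cor} for $\alpha$.
\end{itemize}
If $\alpha < \alpha'$ are in $S$, then $f_{\beta^*} <^* c_\alpha \leq^* f_\alpha <^* c_{\alpha'}$, so $U^\alpha_\mu \lhd U^{\alpha'}_\mu$ for almost all $\mu$.

Let $I_\mu$ be the set of measures in $F^*[f_{\beta^*}(\mu)]$ that have the same critical point as $U^{\min(S)}_\mu$. Then $I_\mu$ is well-ordered by $\lhd$ and $|I_\mu| < \mu$. For each $\alpha \in S$, we have $U^\alpha_\mu \in I_\mu$ for almost all $\mu$.

\begin{definition}
Let $\zeta \leq \lambda$, and let $Z_\mu \subseteq I_\mu$ for $\mu \in a$. The sequence $\langle Z_\mu \mid \mu \in a \rangle$ \emph{interpolates below $\zeta$} if, for every $\alpha' \in S \cap \zeta$, there is $\alpha'' \in S \cap \zeta$ such that, for unboundedly many $\mu \in a$, some $D \in Z_\mu$ satisfies
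\[
U^{\alpha'}_\mu \unlhd D \unlhd U^{\alpha''}_\mu.
\]
\end{definition}

\begin{lemma} \label{main_lemma}
Suppose that, for almost all $\mu \in a$, $\vartheta_\mu$ is a regular cardinal such that $\omega_1 < \vartheta_\mu < \mu$ and $\theta^{++} < \mu$ for every cardinal $\theta < \vartheta_\mu$. Then, for typical $\zeta$, no sequence $\langle Z_\mu \mid \mu \in a \rangle$ with
\[
|Z_\mu| < \min\{\vartheta_\mu, \tau^a_\zeta(\mu)\} \quad \text{for almost all } \mu
\]
interpolates below $\zeta$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then there are unboundedly many $\zeta < \lambda$ of cofinality $\kappa^+$ such that $\zeta$ is a limit point of $S$, $E^a_\zeta$ is defined, and some sequence as above interpolates below $\zeta$. Choose $\alpha \in G$ that is the supremum of an increasing sequence $\langle \zeta_i \mid i < \omega_1 \rangle$ of such ordinals, and that is large enough that
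\[
c_\alpha(\mu) \geq \sup\{\theta^{++} \mid \theta < \vartheta_\mu\}
\]
for almost all $\mu$. We use the notation $c$, $U_\mu$ and $\pi_\mu$ of Section \ref{closed_sec} for this $\alpha$.

For $i < \omega_1$, let $E_i := E^a_{\zeta_i}$, and let $\langle Z^i_\mu \mid \mu \in a \rangle$ be an interpolating sequence for $\zeta_i$. Replace $Z^i_\mu$ by the empty set wherever the bound on its size fails. Let $\beta_i := \sup_{j < i} \zeta_j$. Then $\beta_i < \zeta_i$, and the ordinals $\beta_i$ are cofinal in $\alpha$. Define
\[
P^i_\mu := \{(f_{\beta_i}(\mu), \pi_\mu(D)) \mid f_{\beta_i}(\mu) < c(\mu), \ D \in Z^i_\mu, \ D \lhd U_\mu\}
\]
and $P_\mu := \bigcup_{i < \omega_1} P^i_\mu$. For almost all $\mu$, we have $I_\mu \subseteq F^*[c(\mu)]$, so the second coordinates of these pairs are measures on $c(\mu)$ by Lemma \ref{reflection_lemma}(1). Also, for almost all $\mu$, the cardinal $\theta := |P_\mu| + \aleph_1$ is less than $\vartheta_\mu$, and therefore $\theta^+ < |c(\mu)|$. For such $\mu$, let $W_\mu$ be the system on $c(\mu)$ obtained by applying Lemma \ref{stable_lemma} to $P_\mu$.

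For $i < \omega_1$, set
\[
v_i(\mu) := \sup\bigl(\{s_{W_\mu}(p) \mid p \in P^i_\mu\} \cap E_i(\mu)\bigr).
\]
Since $|P^i_\mu| < \cf(E_i(\mu))$ for almost all $\mu$, we have $v_i <^* E_i$. We can therefore choose $\alpha'_i \in S \cap (\beta_i, \zeta_i)$ with $v_i <^* c_{\alpha'_i}$. By interpolation, there are $\alpha''_i \in S \cap \zeta_i$, an unbounded $b_i \subseteq a$, and measures $D^i_\mu \in Z^i_\mu$ such that
\begin{equation} \label{between_eq}
U^{\alpha'_i}_\mu \unlhd D^i_\mu \unlhd U^{\alpha''_i}_\mu \quad \text{for all } \mu \in b_i.
\end{equation}
In particular, $\alpha'_i \leq \alpha''_i$, so $f_{\beta_i} <^* c_{\alpha''_i} <^* E_i <^* c$.

For almost all $\mu$, let $W'_\mu$ be a system on $c(\mu)$ that covers $\{c_{\alpha''_i}(\mu) \mid i < \omega_1\} \cap c(\mu)$. By the choice of $W_\mu$, there is $\eta_\mu < c(\mu)$ such that $s_{W_\mu}(\xi, D) \leq s_{W'_\mu}(\xi, D)$ for all $(\xi, D) \in P_\mu$ with $\xi \geq \eta_\mu$. Now fix $i$ large enough that:
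\begin{itemize}
\item $\beta_i > \beta^*$;
\item $\eta_\mu < f_{\beta_i}(\mu)$ for almost all $\mu$;
\item $\beta_i$ exceeds the ordinal given by Lemma \ref{transfer_lemma}(1) for the systems $W_\mu$, and the ordinals given by both parts of that lemma for the systems $W'_\mu$.
\end{itemize}

Each assertion in the rest of the proof holds for almost all $\mu \in b_i$. By Lemma \ref{transfer_lemma} applied to the closed function $c_{\alpha''_i}$, we have $U^{\alpha''_i}_\mu \lhd U_\mu$ and
\[
W'_\mu(c_{\alpha''_i}(\mu)) = \pi_\mu(U^{\alpha''_i}_\mu).
\]
By (\ref{between_eq}) and Lemma \ref{reflection_lemma}(1), it follows that $p_\mu := (f_{\beta_i}(\mu), \pi_\mu(D^i_\mu))$ belongs to $P^i_\mu$ and that $s_{W'_\mu}(p_\mu) \leq c_{\alpha''_i}(\mu)$. Let $e(\mu) := s_{W_\mu}(p_\mu)$. Then
\[
f_{\beta_i}(\mu) \leq e(\mu) \leq s_{W'_\mu}(p_\mu) \leq c_{\alpha''_i}(\mu) < E_i(\mu).
\]
The definition of $v_i$ now gives $e(\mu) \leq v_i(\mu) < c_{\alpha'_i}(\mu)$.

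On the other hand, $e(\mu) \in \dom(W_\mu)$. By Lemma \ref{transfer_lemma}(1), $e$ is closed, $U^e_\mu \lhd U_\mu$, and
\[
\pi_\mu(D^i_\mu) \unlhd W_\mu(e(\mu)) = \pi_\mu(U^e_\mu).
\]
By Lemma \ref{reflection_lemma}(1) and (\ref{between_eq}), we obtain $U^{\alpha'_i}_\mu \unlhd D^i_\mu \unlhd U^e_\mu$. Since $f_{\beta^*} <^* e <^* c_{\alpha'_i}$, this contradicts the fact that $\beta^*$ witnesses Corollary \ref{minimal_cor} for $\alpha'_i$.
\end{proof}

We will apply Lemma \ref{main_lemma} twice: once to define $\sigma$, and once to verify clause (3) of the theorem.

\begin{proof}[Proof of Theorem \ref{descent_thm}]
For $\alpha \in S$, let $u_\alpha(\mu)$ be the rank of $U^\alpha_\mu$ in $(I_\mu, \lhd)$, or $0$ if $U^\alpha_\mu \notin I_\mu$. The sequence $\vec u = \langle u_\alpha \mid \alpha \in S \rangle$ is $<^*$-increasing.

\begin{claim}
$\vec u$ has an exact upper bound $u^*$ such that $\mu \mapsto \cf(u^*(\mu))$ tends to $\kappa$.
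\end{claim}

\begin{proof}
It is enough to verify Fact \ref{eub_fact}(1) for each regular $\theta \in (\omega_1, \kappa)$. Suppose that the sets $Y_\mu$ form a counterexample. Then, for each $\alpha' \in S$, there is $\alpha'' \in S$ such that $\min(Y_\mu \setminus u_{\alpha'}(\mu)) \leq u_{\alpha''}(\mu)$ for unboundedly many $\mu$. Let $Z_\mu$ be the set of members of $I_\mu$ whose rank lies in $Y_\mu$. The sequence $\langle Z_\mu \mid \mu \in a \rangle$ interpolates below $\lambda$, and hence below every point of some club in $\lambda$. Since $\tau^a_\zeta$ tends to $\kappa$ for typical $\zeta$, this contradicts Lemma \ref{main_lemma} with $\vartheta_\mu := \theta$.
\end{proof}

Let $\sigma(\mu) := \cf(u^*(\mu))$. For almost all $\mu$, $u^*(\mu)$ is at most the order type of $I_\mu$, which is less than $\mu$. Restrict $\sigma$ to a final segment of $a$ on which $\aleph_2 < \sigma(\mu) < \mu$, and let $a'$ be its range.

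For $\mu \in \dom(\sigma)$, fix an increasing cofinal map $k_\mu \colon \sigma(\mu) \to u^*(\mu)$. For $y \in \prod a'$, define $\hat y(\mu) := k_\mu(y(\sigma(\mu)))$. Since $\sigma$ is regressive and tends to $\kappa$, we have $y <^* z$ if and only if $\hat y <^* \hat z$. Since $a$ is countable, the functions $\hat y$ are cofinal in $\prod_\mu u^*(\mu)$. This last product has true cofinality $\lambda$, so $a'$ is a $\lambda$-set. We have thus established (1) and (2).

To prove (3), call $\mu$ \emph{exceptional} if there is a cardinal $\vartheta$ with $\sigma(\mu) = \vartheta^+$ and $\mu = \vartheta^{++}$. In that case let $\vartheta_\mu := \vartheta$, and otherwise let $\vartheta_\mu := \sigma(\mu)$. By Lemma \ref{g_lemma} applied to $a'$, $\vartheta_\mu$ is regular for almost all $\mu$. If $\mu$ is not exceptional, then either $\sigma(\mu)^+ < \mu$ or $\sigma(\mu)$ is a limit cardinal. In every case, therefore, $\theta^{++} < \mu$ for all $\theta < \vartheta_\mu$, so Lemma \ref{main_lemma} applies to these cardinals.

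For typical $\zeta$, the conclusion of Lemma \ref{main_lemma} holds, the conclusion of Lemma \ref{eub_lemma}(2) holds for both $a$ and $a'$, and the sequences $\langle \hat f^{a'}_\beta \mid \beta < \zeta \rangle$ and $\langle u_\alpha \mid \alpha \in S \cap \zeta \rangle$ are cofinally interleaved. Fix such a $\zeta$, write $\tau := \tau^a_\zeta$ and $\tau' := \tau^{a'}_\zeta$, and suppose that
\[
b := \{\mu \in \dom(\sigma) \mid \tau'(\sigma(\mu)) < \tau(\mu)\}
\]
is unbounded.

\begin{claim} \label{room_claim}
$\tau'(\sigma(\mu)) < \vartheta_\mu$ for almost all $\mu \in b$.
\end{claim}

\begin{proof}
We always have $\tau'(\sigma(\mu)) < \sigma(\mu)$, so only exceptional $\mu$ need to be considered. The set on which $\tau(\mu) = \sigma(\mu)$ is bounded: over any unbounded set, the product of the cardinals $\tau(\mu)$ has true cofinality $\kappa^+$, whereas that of the cardinals $\sigma(\mu)$ has true cofinality $\lambda$. As $\tau(\mu) < \mu$, it follows that $\tau'(\sigma(\mu)) < \tau(\mu) \leq \vartheta_\mu$ for almost all exceptional $\mu \in b$.
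\end{proof}

For $\nu \in a'$, let $Y_\nu$ be a cofinal subset of $E^{a'}_\zeta(\nu)$ of size $\tau'(\nu)$. For $\mu \in b$, let $Z_\mu$ be the set of members of $I_\mu$ whose rank is $k_\mu(\xi)$ for some $\xi \in Y_{\sigma(\mu)}$. For $\mu \in a \setminus b$, let $Z_\mu := \emptyset$. By the definition of $b$ and Claim \ref{room_claim}, $|Z_\mu| < \min\{\vartheta_\mu, \tau(\mu)\}$ for almost all $\mu$.

Given $\alpha' \in S \cap \zeta$, choose $\beta < \zeta$ with $u_{\alpha'} <^* \hat f^{a'}_\beta$, and let $y(\nu) := \min(Y_\nu \setminus f^{a'}_\beta(\nu))$ for almost all $\nu \in a'$. Then $y <^* E^{a'}_\zeta$, so there is $\alpha'' \in S \cap \zeta$ with $u_{\alpha'} <^* \hat y <^* u_{\alpha''}$. For almost all $\mu \in b$, the member of $I_\mu$ of rank $\hat y(\mu)$ belongs to $Z_\mu$ and lies between $U^{\alpha'}_\mu$ and $U^{\alpha''}_\mu$. Thus $\langle Z_\mu \mid \mu \in a \rangle$ interpolates below $\zeta$, contrary to the choice of $\zeta$.
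\end{proof}

\section{The equiconsistency} \label{final_sec}

Theorem \ref{descent_thm} allows boundedly many exceptions, so applying it $\omega$ times does not give an infinite descending sequence of cardinals. We instead apply it $\omega_1$ times and then consider the least coordinates at which large cofinalities occur.

\begin{proof}[Proof of Theorem A]
Suppose that there is no such inner model but $\SSH$ fails. By Fact \ref{pcf_fact}(1), we can take $\kappa$ of countable cofinality with $\pp(\kappa) > \kappa^+$. By Fact \ref{pcf_fact}(2) and Lemma \ref{maximal_lemma}, there is a countable $\lambda$-set $A_0$.

We define an increasing, continuous sequence $\langle A_\xi \mid \xi < \omega_1 \rangle$ of countable sets of regular cardinals in $(\aleph_2, \kappa)$. Given $A_\xi$, let $b_\xi \subseteq A_\xi$ be as in Lemma \ref{maximal_lemma}. Apply Theorem \ref{descent_thm} to $b_\xi$, obtaining a function $\sigma_\xi$ with range $b'_\xi$, and let $A_{\xi+1} := A_\xi \cup b'_\xi$. Finally, let $b$ be the $\lambda$-set given by Lemma \ref{maximal_lemma} for $\bigcup_{\xi < \omega_1} A_\xi$.

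For each $\xi$, both $b_\xi \setminus b$ and $b'_\xi \setminus b$ are bounded, so $\tau^{b_\xi}_\zeta =^* \tau^b_\zeta$ and $\tau^{b'_\xi}_\zeta =^* \tau^b_\zeta$ for typical $\zeta$. Recall also that $\sigma_\xi$ tends to $\kappa$. By intersecting $\aleph_1$ clubs, we find $\zeta$ such that $\tau := \tau^b_\zeta$ tends to $\kappa$ and, for every $\xi < \omega_1$ and almost all $\mu \in b \cap b_\xi$,
\begin{equation} \label{final_eq}
\sigma_\xi(\mu) \in b \cap \mu \quad \text{and} \quad \tau(\mu) \leq \tau(\sigma_\xi(\mu)).
\end{equation}

Let $\langle \kappa_n \mid n < \omega \rangle$ be increasing and cofinal in $\kappa$, and let $\mu_n$ be the least $\mu \in b$ with $\tau(\mu) \geq \kappa_n$. Since $\mu_n > \tau(\mu_n) \geq \kappa_n$, the set $\{\mu_n \mid n < \omega\}$ is an unbounded subset of $b$, and hence a $\lambda$-set. Being countable, it is contained in some $A_\xi$, so $\mu_n \in b_\xi$ for all large $n$. For large $n$, (\ref{final_eq}) then contradicts the minimality of $\mu_n$.
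\end{proof}

\begin{proof}[Proof of Theorem B]
Shelah proved that $\cf([\aleph_\omega]^{\aleph_0}) = \pp(\aleph_\omega)$ (see \cite{abraham_magidor, shelah}). Hence (4) implies (2), and so does (3). By Theorem A, (2) gives an inner model of (1).

Conversely, if (1) is consistent, then it is consistent with $\GCH$, by passing to a canonical inner model. Fact \ref{gitik_fact} then gives a model in which $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega} = \aleph_{\omega+2}$, and $\GCH$ holds from some regular cardinal $\theta > \aleph_\omega$ on. In this model, $\cf([\aleph_\omega]^{\aleph_0}) = \aleph_\omega^{\aleph_0} = \aleph_{\omega+2}$. Now add $\theta^+$ Cohen reals. The forcing is ccc, so it preserves cardinals and the value of $\cf([\aleph_\omega]^{\aleph_0})$. In the extension, $2^{\aleph_0} = \theta^+$ and $\GCH$ holds from $\theta$ on, so $\SCH$ holds. Thus both (3) and (4) hold there.
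\end{proof}

Gitik and Mitchell \cite{gitik_mitchell} used core models with extenders to obtain stronger lower bounds from larger failures of $\SCH$. Our proof relies on all indiscernibles belonging to normal measures, notably in Lemma \ref{reflection_lemma}(2), so it does not settle the following.

\begin{question}
Let $3 \leq n < \omega$. Is ``$\pp(\aleph_\omega) \geq \aleph_{\omega+n}$'' equiconsistent with ``$\aleph_\omega$ is a strong limit and $2^{\aleph_\omega} \geq \aleph_{\omega+n}$''?
\end{question}

\end{document}
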